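\documentclass[a4paper,leqno]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\Simples}{\mathcal{D}}
\newcommand{\pSimples}{\mathcal{D}^{\circ}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\PSeq}{\textsc{PSeq}}
\newcommand{\URB}{\mathsf{URB}}
\newcommand{\Word}{\mathsf{Word}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The penetration distance of random words\\ and random elements in Garside monoids}
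\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove the conjecture of Gebhardt and Tawn that the expected penetration distance in the braid monoid is uniformly bounded, both for uniformly random words and for uniformly random braids. In particular, the normal form of a random word can be computed in linear expected time.

More generally, we determine all Garside monoids in which such a bound holds. The answer is the same for random words, for random elements of given length and for random elements of given canonical length: the bound holds if and only if penetration sequences have a smaller growth rate than normal forms. In that case the penetration distance has uniform exponential tails.
\end{abstract}

\section{Introduction}

Multiplying a braid on the right by a generator can change every factor of its Garside normal form. Thurston noticed that in practice only the last few factors change, apart from conjugation by the half-twist \cite[Chapter~9]{ECH}. Gebhardt and Tawn \cite{GT14} called the number of factors that change the \emph{penetration distance} $\pd$, and studied it for three kinds of random elements. In a Garside monoid $M$ with set of atoms $\Atoms$, these are given by the following probability measures.
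\begin{itemize}
\item[(A)] $\Word_k$ is the law of a product of $k$ independent uniformly chosen atoms.
\item[(B)] $\URB_k$ is the uniform measure on the elements of length $k$. It is defined if $M$ is \emph{homogeneous}, that is, if all expressions of an element $x$ as a product of atoms have the same length $|x|$.
\item[(C)] $\nu_k$ is the uniform measure on the elements of infimum $0$ and canonical length $k$.
\end{itemize}
Let $\mu_\Atoms$ be the uniform measure on $\Atoms$. On the basis of experiments, it was conjectured in \cite[Conjecture~3.3]{GT14} that $\Ex_{\mu_k\times\mu_\Atoms}[\pd]$ is bounded in $k$ for the braid monoid $B_n^+$ when $\mu_k$ is $\Word_k$ or $\URB_k$.

The theorems of \cite{GT14} concern $\nu_k$ only. They involve the exponential growth rates $\alpha\le\beta$ of the languages of penetration sequences and of normal forms. The expectation is bounded if $\alpha<\beta$ \cite[Theorem~4.7]{GT14}, and it tends to infinity if $\alpha=\beta$ and the acceptor of normal forms is strongly connected \cite[Theorem~4.8]{GT14}. Gebhardt and Tawn later proved that strong connectivity forces $\alpha<\beta$, so that the second case does not occur, and that the acceptor is strongly connected for irreducible Artin monoids of spherical type \cite{GT16}. They also obtained unboundedness for Zappa--Sz\'ep products of such monoids, again for $\nu_k$.

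Abbes, Gou\"ezel, Jug\'e and Mairesse \cite{AGJM17,AGJM19} described the limit of $\URB_k$ for Artin monoids and dual braid monoids. This settled, for $\URB_k$, the other conjecture of \cite{GT14}, on the stable region. Jug\'e's thesis \cite{Juge} treats the convergence and ergodic properties of normal forms along random walks in Artin monoids of spherical type. We are not aware of an earlier proof of the conjecture on the penetration distance.

We show that the condition $\alpha<\beta$ decides the question for all three measures, with no hypothesis on the acceptor.

\begin{theorem}\label{T:Main}
Let $M$ be a Garside monoid in which the canonical length is unbounded, and let $(\mu_k)$ be one of the sequences $(\Word_k)$, $(\URB_k)$, $(\nu_k)$. Then
\[
 \sup_k \Ex_{\mu_k\times\mu_\Atoms}[\pd]<\infty \quad\Longleftrightarrow\quad \alpha<\beta\;.
\]
If $\alpha<\beta$, there are constants $C$ and $\theta<1$ such that, for all $k$ and $n$,
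\[
 \mu_k\{x : \pd(x,s)\ge n \text{ for some simple element } s\}\le C\theta^n\;.
\]
\end{theorem}

If the canonical length is bounded, then so is $\pd$, and there is nothing to decide.

\begin{corollary}\label{C:Main}
Conjecture~3.3 of \cite{GT14} is true. More generally, for each of the three sequences, an Artin monoid of spherical type has bounded expected penetration distance if and only if it is irreducible or of type $\mathsf A_1\times\mathsf A_1$. In these monoids, Algorithm~1 of \cite{GT14} computes the normal form of a uniformly random word of length $k$ in expected time $O(k)$.
\end{corollary}

All constants depend on $M$. We do not estimate how they grow with the number of strands, and we do not address the stable region conjecture for $\Word_k$.

Several of our tools have precedents. Preferred paths come from \cite{CMW,CW17}, and the use of gcds to analyse their triangles follows Calvez and Wiest \cite{CW17}. Our blocking words and barriers are relatives of the blocking braids of Caruso and Wiest \cite{CarusoWiest} and of the strongly contracting axes of \cite{CW24}. The drift estimate in Section~\ref{S:Bounded} uses the Schottky set technique for random walks on hyperbolic spaces; see \cite{Gouezel}.

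Section~\ref{S:Background} fixes notation and collects some elementary lemmas. Section~\ref{S:Growth} translates $\alpha<\beta$ into a condition on cycles of the acceptor. Section~\ref{S:Bounded} proves the tail bounds and Section~\ref{S:Unbounded} proves the converse.

\section{Background}\label{S:Background}

\subsection{Normal forms}

We refer to \cite{Dehornoy} for Garside theory. Throughout, $M$ is a Garside monoid with Garside element $\Delta$, finite set of simple elements $\Simples$ and group of fractions $G$. Put $\pSimples=\Simples\setminus\{\id,\Delta\}$, $\partial s=s^{-1}\Delta$ and $\tau(g)=\Delta^{-1}g\Delta$. A \emph{twist} of an element or a word is its image under a power of $\tau$. Let $e=|\Simples|!$. If $g^{-1}\Simples g=\Simples$, then $g^e$ is central; this applies to $g=\Delta$.

The prefix order $\pre$ extends to a lattice order on $G$, invariant under left multiplication and under right multiplication by $\Delta$. We have $\inf g=\max\{i:\Delta^i\pre g\}$, $\sup g=-\inf (g^{-1})$ and $\cl g=\sup g-\inf g$. The infimum is superadditive. We write $\ul g=g\Delta^{-\inf g}$.

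Let $\Lang$ be the set of elements of infimum $0$. We identify them with their normal forms, which are the words over $\pSimples$ in which consecutive letters $s,t$ satisfy $\partial s\wedge t=\id$. These are the paths in a directed graph $\Gamma$ on $\pSimples$, the \emph{acceptor}. For $x\in\Lang$, the prefix of the word $x$ with $i$ letters is $x\wedge\Delta^i$. We put $\iota(x)=x\wedge\Delta$. Subscripts, as in $\Lang_k$ or $\Lang_{\le k}$, restrict the number of letters. We assume that $\Lang$ is infinite.

For $x,g\in G$, the \emph{penetration distance} $\pd(x,g)$ is $\cl x$ minus the length of the longest common prefix of the words $\ul x$ and $\ul{xg}$. We put $\pd^*(x)=\max_{s\in\Simples}\pd(x,s)$.

For $x=x_1\cdots x_k\in\Lang_k$, the \emph{reverse} of $x$ is
\[
 \bar x=\ul{x^{-1}}=x^{-1}\Delta^k=\partial x_k\,\tau(\partial x_{k-1})\cdots\tau^{k-1}(\partial x_1)\;,
\]
where the last expression is in normal form. Reversal is a bijection of $\Lang_k$.

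A \emph{cycle} is a non-empty word $r\in\Lang$ of length divisible by $e$ such that the word $rr$ is normal. Then $\bar r$ is a cycle too, and $\overline{r^n}=\bar r^{\,n}$. A non-empty word is \emph{recurrent} if it is a subword of a cycle. Equivalently, its letters lie in one strongly connected component of $\Gamma$ that contains an edge.

\begin{lemma}\label{L:Local}
Let $g,z,z'\in\Lang$, $j=\inf(gz)$ and $i\ge1$. If $z\wedge\Delta^{i+j}=z'\wedge\Delta^{i+j}$, then $\inf(gz')=j$ and $\ul{gz}\wedge\Delta^i=\ul{gz'}\wedge\Delta^i$.
\end{lemma}
\begin{proof}
Since $\Delta^m\pre g\Delta^m$, we have $gz\wedge\Delta^m=g(z\wedge\Delta^m)\wedge\Delta^m$ for all $m$. Hence $gz\wedge\Delta^{i+j}=gz'\wedge\Delta^{i+j}$, and both claims follow.
\end{proof}

If $M$ is homogeneous, let $M_k$ be the set of its elements of length $k$, and let $\rho\le1$ be the radius of convergence of $\sum_{y\in\Lang}z^{|y|}$.

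\begin{lemma}\label{L:Count}
We have $|M_k|\to\infty$, and $|M_k|\in\Theta(k^d\rho^{-k})$ for some $d\ge0$.
\end{lemma}
\begin{proof}
The sequence $|M_k|$ is non-decreasing, and its generating function is the rational function $(1-z^{|\Delta|})^{-1}\sum_{y\in\Lang}z^{|y|}$. As $\Lang$ is infinite, the sequence is unbounded. Let $d+1$ be the largest order of a pole of modulus $\rho$. Then $|M_k|k^{-d}\rho^k=\sum_j c_j\lambda_j^k+o(1)$, with distinct $\lambda_j$ of modulus $1$ and non-zero $c_j$. The sum is bounded. By Vandermonde's determinant, it is bounded away from $0$ at some point of every interval of a fixed length. Monotonicity gives the lower bound for all $k$.
\end{proof}

\subsection{Preferred paths}

Consider the graph with vertex set $G/\langle\Delta\rangle$ and base vertex $o=\langle\Delta\rangle$ in which $go$ is adjacent to $gso$ for $g\in G$ and $s\in\pSimples$. Its metric is $d(go,ho)=\cl(g^{-1}h)$. With $x=\ul{g^{-1}h}$, the \emph{preferred path} $[go,ho]$ has the vertices $g(x\wedge\Delta^i)o$ for $0\le i\le\cl x$. Its \emph{label} $x$ is well defined up to a twist. We use the following standard facts; see \cite{CMW} and \cite[Section~2]{CW17}.
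\begin{itemize}
\item Preferred paths are geodesics, and $G$ permutes them.
\item The path $[v,u]$ is $[u,v]$ traversed backwards, and carries the reverse label.
\item Subpaths of preferred paths are preferred. If a final segment of one preferred path is an initial segment of another and contains an edge, then their union is preferred.
\end{itemize}
The last fact holds because normality is a condition on consecutive letters. Note that $\cl x-\pd(x,g)$ is the length of the common initial segment of $[o,xo]$ and $[o,xgo]$.

\subsection{Penetrable words}

\begin{definition}
A word $y\in\Lang$ is \emph{penetrable} if $y=\id$ or $\iota(\ul{ys})\ne\iota(y)$ for some $s\in\Simples$. Otherwise it is \emph{blocking}. Let $\Pen$ be the set of penetrable words. A cycle $r$ is \emph{right-blocking} if $r\notin\Pen$, and \emph{left-blocking} if $\bar r\notin\Pen$.
\end{definition}

Thus the label of $[u,v]$ is blocking if and only if $u\neq v$ and $[u,v']$ has the same first edge as $[u,v]$ for every neighbour $v'$ of $v$. If $\pd^*(x)\ge n$, then the last $n$ letters of $\ul x$ form a penetrable word.

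A \emph{penetration sequence} \cite[Definition~4.2]{GT14} is a word $(s_k,m_k)\cdots(s_1,m_1)$ over $\pSimples\times\pSimples$ such that $s_k\cdots s_1$ is normal, $m_1\pre\partial s_1$, and for $i<k$ one has $s_im_i\ne\Delta$ and $m_{i+1}=\partial s_{i+1}\wedge s_im_i$. Let $\PSeq_k$ be the set of those of length $k$. These sequences record the computation of the normal form of a product, and by \cite[Section~4.2]{GT14} the penetrable words are exactly the words $s_k\cdots s_1$ that occur in them. Hence $\Pen$ is closed under twists and subwords, and $|\Pen_k|\le|\PSeq_k|\le|\Simples|\,|\Pen_k|$. By \cite[Proposition~4.3]{GT14},
\begin{equation}\label{E:Growth}
 |\Pen_k|\in\Theta(k^{d_1}\alpha^k)\qquad\text{and}\qquad|\Lang_k|\in\Theta(k^{d_2}\beta^k)
\end{equation}
for some $d_1,d_2\ge0$. Here $\beta\ge1$ is the spectral radius of $\Gamma$, and either $\alpha=0$ or $1\le\alpha\le\beta$.

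\begin{lemma}\label{L:Stable}
Suppose that the label of $[u,v]$ contains $r^n$, where $r$ is a right-blocking cycle, and that $d(v,v')=j<n$. Then $[u,v']$ agrees with $[u,v]$ up to the end of the $(n-j)$-th copy of $r$.
\end{lemma}
\begin{proof}
By induction we may assume $j=1$. Let $u'$ be the vertex at which the last copy of $r$ begins. The label of $[u',v]$ contains $r$, so it is blocking, and $[u',v']$ has the same first edge. Hence $[u,u']\cup[u',v']$ is preferred.
\end{proof}

The next lemma is short, but it is used in both directions of the proof.

\begin{lemma}\label{L:Meet}
If $x,x'\in\Lang$ and $\iota(x)\ne\iota(x')$, then $x\wedge x'\in\Pen$.
\end{lemma}
\begin{proof}
By symmetry we may assume $\iota(x')\not\pre\iota(x)$. Put $y=x\wedge x'$ and $y'=x\Delta\wedge x'$. Then $y,y'\in\Lang$ and $y\pre y'\pre y\Delta$, so $y'=ys$ with $s\in\Simples$. Moreover $\iota(y')=\iota(x')\ne\iota(x)\wedge\iota(x')=\iota(y)$.
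\end{proof}

\section{Growth rates and blocking cycles}\label{S:Growth}

\begin{theorem}\label{T:Criterion}
One has $\alpha<\beta$ if and only if some normal word contains a left-blocking cycle and, further to the right, a right-blocking cycle. If this is the case and $M$ is homogeneous, then $\sum_{y\in\Pen}z^{|y|}$ converges for some $z>\rho$.
\end{theorem}

The proof distinguishes two kinds of monoids.

\begin{definition}
We call $M$ \emph{decomposable} if there is $\delta\in\pSimples$ with $\delta^{-1}\Simples\delta=\Simples$ and $\delta\wedge\partial\delta=\id$.
\end{definition}

Such elements $\delta$ belong to the quasi-centre studied by Picantin \cite{Picantin}. We prove the few facts that we need directly.

\subsection{Decomposable monoids}

Suppose that $M$ is decomposable, and put $\delta_1=\delta$ and $\delta_2=\partial\delta$. Conjugation by $\delta_1$ is an automorphism of $M$ that permutes $\Simples$, so it fixes $\Delta$. Hence $\Delta=\delta_1\delta_2=\delta_2\delta_1$, and the roles of $\delta_1$ and $\delta_2$ are symmetric. Right multiplication by $\delta_i$ preserves $\pre$, the left and right divisors of $\delta_i$ coincide, and the word $\delta_i\delta_i$ is normal.

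\begin{lemma}\label{L:Dec}
In this situation the following hold.
\begin{itemize}
\item[(a)] Every atom divides $\delta_1$ or $\delta_2$.
\item[(b)] If a recurrent blocking word occurs in a normal word, then for some $i$ all of its letters, and all earlier letters, are divisible by $\delta_i$.
\item[(c)] If $\delta_{3-i}$ is not an atom, then every power of $\delta_i$ is penetrable.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $a\not\pre\delta_1$ be an atom, and write $a\delta_1=\delta_1a'$. As $a'$ is an atom, $\delta_1a'=a\vee\delta_1\pre\Delta$. So $a'\pre\delta_2$, and therefore $a\pre\delta_2$.

(b) Suppose that neither $\delta_1$ nor $\delta_2$ divides $y\in\Lang$, and write $y\delta_1=\delta_1y'$. Then $\delta_2\not\pre y'$, so $y\delta_1\in\Lang$. Its first letter is divisible by $\delta_1$, so $y$ is penetrable. Thus the first letter of a blocking word is divisible by some $\delta_i$. If $st$ is normal and $\delta_i\pre t$, then $\delta_i\pre st\wedge\Delta=s$. So divisibility by $\delta_i$ passes backwards along paths in $\Gamma$, and in particular around cycles.

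(c) Take $i=1$, and let $a$ be an atom that properly divides $\delta_2$. Then $\delta_1^na=(\delta_1a')\delta_1^{n-1}$, where $a'$ is another such atom. The right side is in normal form, since $\partial(\delta_1a')$ divides $\delta_2$. Its first letter is neither $\delta_1$ nor $\Delta$.
\end{proof}

\subsection{Indecomposable monoids}

The following lemma is an analogue of the almost multiplicativity of norms in irreducible matrix semigroups; compare \cite{AMS}.

\begin{lemma}\label{L:AMS}
If $M$ is not decomposable, there are a finite set $F\subset M$ and $c\in\NN$ such that for all $x,y\in G$ some $f\in F$ satisfies
\[
 \inf(xfy)\le\inf x+\inf y+c\;.
\]
\end{lemma}
\begin{proof}
It suffices to find $F\subset G$, as we can multiply by a power of $\Delta^e$ and increase $c$. Suppose that there is no such set. Then there are $x_n,y_n$ of infimum $0$ with $\inf(x_nfy_n)\to\infty$ for every $f\in G$. After passing to a subsequence, for all $m\ge1$ and $f\in G$ the divisors
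\[
 u_m=\id\vee x_n^{-1}\Delta^m\qquad\text{and}\qquad\eta_m(f)=\ul{fy_n}\wedge\Delta^m
\]
of $\Delta^m$ are independent of $n$ for large $n$. Since $\inf(fy_n)\le\sup f$, we have $\Delta^m\pre x_n\,\ul{fy_n}$ for large $n$. Hence $u_m\pre\eta_m(f)$.

Put $J_m=\bigwedge_{f\in G}\eta_m(f)$. Then $J_m\in\Lang$ and $J_m=J_{m+1}\wedge\Delta^m$. Also $\sup J_m=m$, because $\sup u_m=m$. So $J_m=j_1\cdots j_m$ for an infinite normal word $j_1j_2\cdots$ over $\pSimples$.

Let $s\in\Simples$. For $z\in\Lang$ we have $\ul{sz}\pre sz\pre\ul{sz}\,\Delta$. Take $z=\ul{fy_n}$, and meet these three terms with $\Delta^m\pre s\Delta^m\pre\Delta^{m+1}$ respectively. This gives
\[
 \eta_m(sf)\pre s\,\eta_m(f)\pre\eta_m(sf)\,\Delta\;.
\]
Taking the meet over $f$ yields $J_m\pre sJ_m\pre J_m\Delta$, that is, $J_m^{-1}sJ_m\in\Simples$. So conjugation by each $J_m$, and hence by each $j_m$, permutes $\Simples$. It follows that $j_{m+1}\pre j_mj_{m+1}\wedge\Delta=j_m$. Thus $j_m$ is eventually equal to some $\delta$. The word $\delta\delta$ is normal, so $M$ is decomposable, a contradiction.
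\end{proof}

\begin{lemma}\label{L:Attach}
Let $F$ and $c$ be as in Lemma~\ref{L:AMS}, let $r$ be a right-blocking cycle and let $n>c$. For every $y\in G$ there is $f\in F$ such that $\ul{r^nfy}$ begins with $r^{n-c-1}$.
\end{lemma}
\begin{proof}
Choose $f$ for the pair $(r^n,y)$, and put $z=\ul{fy}$. As $f\in M$, we have $\inf(r^nz)\le c$. The numbers $\inf(r^iz)$ are non-decreasing in $i$, so $\inf(r^{i+1}z)=\inf(r^iz)$ for some $i\le c$. Then $z'=r\,\ul{r^iz}$ lies in $\Lang$, and $r\wedge z'=r$ is blocking. By Lemma~\ref{L:Meet}, $\iota(z')=\iota(r)$. Hence the normal form of $\ul{r^nfy}$ is $r^{n-i-1}$ followed by the normal form of $z'$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{T:Criterion}]
Let $\alpha<\beta$, and choose a strongly connected component of $\Gamma$ with spectral radius $\beta$. For infinitely many $k$, it has at least a constant times $\beta^k$ cycles of length $k$. By \eqref{E:Growth}, some cycle $w$ is both left- and right-blocking. The word $ww$ is as required.

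Conversely, let a normal word begin with a left-blocking cycle $r'$ and end with a right-blocking cycle $r$.

\emph{Suppose that $M$ is decomposable.} By Lemma~\ref{L:Dec}(b), we may assume that $\delta_1$ divides all letters of this word. Likewise some $\delta_j$ divides all letters of $\overline{r'}$, so all letters of $r'$ divide $\delta_{3-j}$. Hence $r'$ is a power of $\delta_1$ and $\overline{r'}$ is a power of $\delta_2$. By Lemma~\ref{L:Dec}(c), $\delta_1$ is an atom.

A letter divisible by $\delta_1$ has the form $t\delta_1$ with $t\pre\delta_2$, and it can follow $\delta_1$ only if $t=\id$. So $r$ is a power of $\delta_1$, and $\delta_2$ is an atom too. By Lemma~\ref{L:Dec}(a), $M=\NN^2$ and $\Delta$ is the product of the two atoms. In this monoid $\Pen=\Lang_{\le1}$, so all claims hold.

\emph{Suppose that $M$ is not decomposable.} We claim that there is a finite set $E\subset G$ such that for each $y\in G$ there are $f,f'\in E$ for which $\ul{fyf'}$ begins with $r$ and ends with a twist of $r'$.

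Fix a large $n$. By Lemma~\ref{L:Attach}, there is $f\in r^nF$ such that $\ul{fy}$ begins with $r^{n-c-1}$. By the same lemma, there is $f'\in(\overline{r'}^{\,c+2}F)^{-1}$ such that $\ul{(fyf')^{-1}}$ begins with $\overline{r'}$. Since $\cl f'$ is bounded independently of $n$, Lemma~\ref{L:Stable} shows that $\ul{fyf'}$ still begins with $r$. This proves the claim.

If $\ul{fyf'}$ ends with $\tau^i(r')$, then $\Gamma$ has paths from $r$ to $\tau^i(r')$, on to $\tau^i(r)$, then to $\tau^{2i}(r)$, and eventually back to $r$. So all the words $\ul{fyf'}$ lie in the strongly connected component $\Gamma_0$ of $r$. Moreover, $\Gamma_0$ has a cycle $w$ containing both $r$ and a twist of $r'$. This cycle is left- and right-blocking.

Fix $m>2\max_{f\in E}\cl f$. If $\ul{fyf'}$ contains $w^m$, we apply Lemma~\ref{L:Stable} at each end of $[o,fyf'o]$ and find that the label of $[fo,fyo]$ contains a twist of $w$. Consequently $y\mapsto\ul{fyf'}$ sends $\Pen$ to words in $\Gamma_0$ that avoid $w^m$. The fibres of this map have at most $e|E|^2$ elements. It changes the canonical length by a bounded amount. In the homogeneous case it also changes the length by a bounded amount, because $\inf(fyf')$ is bounded.

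Let $\omega$ be either of these two length functions, and let $\zeta$ be the radius of convergence of $\sum_{y\in\Lang}z^{\omega(y)}$. Consider the graph whose edges are the words in $\Gamma_0$ with as many letters as $w^m$, each leading from its longest proper prefix to its longest proper suffix. Give an edge with last letter $s$ the weight $z^{\omega(s)}$. The resulting matrix is irreducible and has spectral radius at most $1$ for $z=\zeta$. By the Perron--Frobenius theorem, deleting the edge $w^m$ makes the spectral radius smaller than $1$, and this persists for $z$ slightly larger than $\zeta$. For such $z$, the series $\sum_{y\in\Pen}z^{\omega(y)}$ converges. The two choices of $\omega$ give the two claims.
\end{proof}

The last step is a growth gap argument of a familiar kind; compare \cite{ACT}. The proof also gives the following.

\begin{corollary}\label{C:Dec}
If $M$ is decomposable, then $\alpha=\beta$, unless $M=\NN^2$ and $\Delta$ is the product of the two atoms. \qed
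\end{corollary}

\section{Bounded expected penetration distance}\label{S:Bounded}

Call a probability measure $\mu$ on $G$ \emph{admissible} if its support is finite and generates $G/\langle\Delta^e\rangle$ as a monoid. The measure $\mu_\Atoms$ is admissible, and $\Word_k=\mu_\Atoms^{*k}$.

\begin{theorem}\label{T:Tails}
Suppose that $\alpha<\beta$. Let $(\mu_k)$ be $(\nu_k)$, $(\URB_k)$, or $(\mu^{*k})$ for an admissible $\mu$. Then there are $C$ and $\theta<1$ with $\mu_k\{\pd^*\ge n\}\le C\theta^n$ for all $k$ and $n$.
\end{theorem}

The first two cases will follow by counting. For random walks we need words that control arbitrarily large changes of an endpoint. If $\alpha=0$, then $\Pen$ is finite and $\pd^*$ is bounded, so in this section we assume $1\le\alpha<\beta$.

\subsection{Barriers}

\begin{definition}
A non-empty word $x\in\Lang$ is a \emph{barrier} if, for every vertex $p$, the path $[o,p]$ begins with the first edge of $[o,xo]$ or the path $[xo,p]$ begins with the first edge of $[xo,o]$.
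\end{definition}

Twists and reverses of barriers are barriers. If a subpath $[u',v']$ of $[u,v]$ is labelled by a barrier, then for every vertex $p$:
\begin{equation}\label{E:Barrier}
\begin{minipage}{0.8\textwidth}
$[u,p]$ follows $[u,v]$ until one edge beyond $u'$, or\\ $[v,p]$ follows $[v,u]$ until one edge beyond $v'$.
\end{minipage}
\end{equation}

\begin{proposition}\label{P:Barrier}
At most $\sum_{n=0}^N|\Pen_{\le n}|\,|\Pen_{\le N-n}|$ words in $\Lang_N$ are not barriers.
\end{proposition}
\begin{proof}
Let $x\in\Lang_N$ violate the condition at $p=go$, where $g\in\Lang$. Put $n=\sup(g^{-1}x)$. As $\sup(g^{-1})=0$, we have $0\le n\le N$. The paths $[xo,o]$ and $[xo,p]$ have the labels $\bar x=x^{-1}\Delta^N$ and $g'=x^{-1}g\Delta^n$. So $\iota(x)\ne\iota(g)$ and $\iota(\bar x)\ne\iota(g')$. By Lemma~\ref{L:Meet},
\[
 u=x\wedge g\wedge\Delta^{N-n}\in\Pen_{\le N-n}\qquad\text{and}\qquad v=\bar x\wedge g'\wedge\Delta^n\in\Pen_{\le n}\;.
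\]
Now $xv=\Delta^N\wedge g\Delta^n\wedge x\Delta^n=u\Delta^n$, so $x$ is determined by $n$, $u$ and $v$.
\end{proof}

By \eqref{E:Growth}, this bound is $o(\beta^N)$. Counting cycles as before, we obtain a cycle $w$ that is a barrier and lies in a strongly connected component of spectral radius $\beta>1$. Fix $w$ and put $\ell=\cl w$.

Call a subpath \emph{marked} if its label is a twist of $w$ or of $\bar w$. Let $h(u,v)$ be the number of marked subpaths of $[u,v]$, and put $H(g)=h(o,go)+2\ell$.

\begin{lemma}\label{L:H}
For $x,y\in G$ the following hold.
\begin{itemize}
\item[(a)] $H(x^{-1})=H(x)$ and $H(xy)\le H(x)+H(y)$.
\item[(b)] If $\pd^*(x)\ge d(xo,yo)+\ell$, then $H(x)\le H(y)+\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The function $h$ is symmetric and $G$-invariant. Of the marked subpaths of $[u,v]$ that satisfy the first alternative in \eqref{E:Barrier}, all but at most $\ell-1$ are contained in $[u,p]$. The same holds for the second alternative and $[v,p]$. Hence $h(u,v)\le h(u,p)+h(p,v)+2\ell$.

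(b) Let $D=\cl x$, and consider a marked subpath of $[o,xo]$ between positions $a$ and $a+\ell<D$. For $p=xso$ with $s\in\Simples$, the path $[xo,p]$ is too short for the second alternative in \eqref{E:Barrier}. So $\pd^*(x)<D-a$, and thus $d(xo,yo)<D-a-\ell$. The second alternative is therefore impossible for $p=yo$ as well. It follows that all but at most $\ell$ marked subpaths of $[o,xo]$ lie in $[o,yo]$.
\end{proof}

\subsection{Random walks}

\begin{lemma}\label{L:Schottky}
For every $m\ge5$ there are distinct $s_1,\dots,s_m\in\Lang$ such that, for every five-element set $I\subseteq\{1,\dots,m\}$ and all $x,y\in G$,
\[
 \frac15\sum_{i\in I}H(xs_iy)\ge H(x)+1\;.
\]
\end{lemma}
\begin{proof}
Since the component of $w$ has spectral radius greater than $1$, there are distinct words $p_1,\dots,p_m$ of equal length and distinct words $q_1,\dots,q_m$ of equal length such that all words $p_iwq_i$ are normal. Put $s_i=p_iw^jq_i$ with $j\ge3$. Below, $C$ is a constant independent of $j$, $x$ and $y$. By Lemma~\ref{L:H}(a), every $i$ satisfies
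\begin{equation}\label{E:Bad}
 H(xs_iy)\ge H(x)-H(y)-H(w^j)-C\;.
\end{equation}

Apply \eqref{E:Barrier} to the first copy of $w$ in $[o,s_io]$ and the vertex $x^{-1}o$. The path $[o,x^{-1}o]$ passes through $p_io$ for at most one $i$. For all other $i$, the path $[x^{-1}o,s_io]$ ends with $[p_iwo,s_io]$. Similarly, $[o,yo]$ passes through $q_i^{-1}o$ for at most one $i$, and for all other $i$ the path $[o,s_iyo]$ begins with $[o,p_iw^{j-1}o]$.

So, with at most two exceptions, $[x^{-1}o,s_iyo]$ contains $[p_iwo,p_iw^{j-1}o]$. Counting marked subpaths before, in and after this segment gives
\begin{equation}\label{E:Good}
\begin{split}
 H(xs_iy)&\ge H(xp_iw)+H(w^{j-2})+H(wq_iy)-4\ell\\
 &\ge H(x)+H(y)+H(w^j)-C\;.
\end{split}
\end{equation}
We use \eqref{E:Good} for three indices in $I$ and \eqref{E:Bad} for the other two. The average is at least $H(x)+\frac15H(w^j)-C$. Since $H(w^j)\ge j$, any large $j$ will do.
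\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Tails}]
For $\nu_k$ we argue as in \cite{GT14}: for $n\le k$, the probability in question is at most $|\Lang_{k-n}|\,|\Pen_n|/|\Lang_k|$, and \eqref{E:Growth} gives the claim.

For $\URB_k$, take $z>\rho$ as in Theorem~\ref{T:Criterion}. By Lemma~\ref{L:Count}, the probability is at most
\[
 \sum_{y\in\Pen_n,\ |y|\le k}\frac{|M_{k-|y|}|}{|M_k|}\le C\sum_{y\in\Pen_n}\rho^{|y|}\le C\Big(\frac\rho z\Big)^n\sum_{y\in\Pen}z^{|y|}\;.
\]

Now let $(X_k)$ be the random walk with admissible step distribution $\mu$. The functions $H$ and $\pd^*$ are defined on $G/\langle\Delta^e\rangle$, and we work in this group. Choose $t\ge1$ such that the identity is a product of $t$ steps, and apply Lemma~\ref{L:Schottky} with $m=5t$. Write each $s_i$ as a product of steps. For five of them, the numbers of steps are congruent modulo $t$. Hence there are $T$ and $0<\lambda<1$ with
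\[
 \mu^{*T}=\lambda U+(1-\lambda)\mu'\;,
\]
where $U$ is uniform on these five elements and $\mu'$ is a probability measure.

Generate each block of $T$ steps by first tossing a coin to decide between $U$ and $\mu'$. Conditionally on the coins and on the $\mu'$-blocks, we have
\[
 X_{nT}=g_0\,s^{(1)}g_1\cdots s^{(b)}g_b\;,
\]
where the $g_i$ are fixed and the $s^{(i)}$ are independent with law $U$. Applying Lemma~\ref{L:Schottky} $b$ times shows that the conditional expectation of $H(xX_{nT})$ is at least $H(xg_0)+b\ge H(x)-H(g_0)+b$. We have $\Ex[b]=\lambda n$. Moreover $\Ex[H(g_0)]$ is bounded independently of $n$, as the waiting time for the first $U$-block is geometric. So there is $T'$ such that
\[
 \Ex[H(xX_{T'})]\ge H(x)+1\qquad\text{for all }x\in G\;.
\]
The increments of $H$ along the walk are bounded. The Azuma--Hoeffding inequality therefore gives $C$ and $\theta<1$ with
\begin{equation}\label{E:Azuma}
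 \mathbf P\big(H(xX_n)\le H(x)+\ell\big)\le C\theta^n\qquad\text{for all $x$ and $n$}\;.
\end{equation}

Let $\kappa$ be the largest canonical length of a step, and suppose $\pd^*(X_k)\ge\kappa n+\ell$. Then $n\le k$, and Lemma~\ref{L:H}(b) gives $H(X_k)\le H(X_{k-n})+\ell$. By \eqref{E:Azuma}, applied conditionally on $X_{k-n}$, this has probability at most $C\theta^n$.
\end{proof}

\section{Unbounded expected penetration distance}\label{S:Unbounded}

\begin{theorem}\label{T:Converse}
If $\alpha=\beta$, then $\Ex_{\mu_k\times\mu_\Atoms}[\pd]$ is unbounded for each of the sequences $(\Word_k)$, $(\URB_k)$ and $(\nu_k)$. For $(\nu_k)$ it tends to infinity.
\end{theorem}

Call $x\in G$ \emph{$N$-blocked} if the last $N$ letters of $\ul x$ contain a recurrent blocking subword. We first show that a bound on the expectation makes most elements $N$-blocked. We then show that, if $\alpha=\beta$, inserting a suitable factor anywhere in a product destroys this property.

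\subsection{Blocked elements}

\begin{lemma}\label{L:Blocked}
Let $b=2|\Simples|$ and $0=N_0<N_1<\dots<N_b\le\cl x$. Suppose that $\pd(x,g)<N_{i+1}$ whenever $i<b$ and $\cl g\le N_i+1$. Then $x$ is $N_b$-blocked.
\end{lemma}
\begin{proof}
Let $v_i$ be the vertex of $[o,xo]$ at distance $N_i$ from $xo$. A neighbour $v$ of $v_i$ has the form $xgo$ with $\cl g\le N_i+1$, so $[o,v]$ follows $[o,xo]$ beyond $v_{i+1}$. Hence the $b$ disjoint subwords labelling the paths $[v_{i+1},v_i]$ are blocking. A subword that is not recurrent either passes from one strongly connected component to another, or is a single letter that lies on no cycle. Each of these happens fewer than $|\Simples|$ times along a normal word.
\end{proof}

\begin{lemma}\label{L:Tight}
Let $(\mu_k)$ be one of the three sequences, and suppose that $\Ex_{\mu_k\times\mu_\Atoms}[\pd]$ is bounded. Then
\[
 \varepsilon(N)=\limsup_{k\to\infty}\mu_k\{x: x\text{ is not $N$-blocked}\}
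\]
tends to $0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The quantity $\max_{a\in\Atoms}\pd(x,a)$ depends only on the vertex $xo$, and by Markov's inequality its laws under the $\mu_k$ are tight. Let $g\in G$ and write $\ul g=a_1\cdots a_j$ with atoms $a_i$. Comparing common initial segments gives
\[
 \pd(x,g)\le j+\max_i\pd(xa_1\cdots a_{i-1},a_i)\;.
\]
For fixed $g'\in M$, the law of $xg'o$ under $\mu_k$ is at most a constant times the sum of the laws of $xo$ under the $\mu_{k'}$ with $|k'-k|$ bounded. This is clear for $\Word_k$. For $\URB_k$ it follows from $|M_{k+1}|\le|\Atoms|\,|M_k|$. For $\nu_k$ it follows from \eqref{E:Growth}, since $x\mapsto xg'o$ is at most $e$-to-one on $\Lang$. So the laws of $\pd(x,g)$ are tight for each $g$.

Also $\cl x\to\infty$ in probability. For $\URB_k$ this follows from Lemma~\ref{L:Count}. For $\Word_k$ it holds because an irreducible random walk on the infinite group $G/\langle\Delta^e\rangle$ is not positive recurrent.

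There are only finitely many vertices $go$ with $\cl g\le N_i+1$. We can therefore choose $N_1,\dots,N_b$ successively so that, for large $k$, the hypotheses of Lemma~\ref{L:Blocked} fail with probability as small as we wish.
\end{proof}

\subsection{Inserting a factor}

\begin{proposition}\label{P:Insert}
Suppose that $\alpha=\beta$ and $M\not\cong\NN^2$. There is $c_0>0$ such that for every $N$ there is a finite non-empty set $S\subset M$ with the following property. For all $p,v\in G$, the product $psv$ fails to be $N$-blocked for at least $c_0|S|$ elements $s\in S$.
\end{proposition}
\begin{proof}
It suffices to find $S\subset G$, since we can multiply by a power of $\Delta^e$.

\emph{Suppose that $M$ is not decomposable.} If there is no right-blocking cycle, no element is $N$-blocked. Otherwise let $r$ be one, and take $F$ and $c$ from Lemma~\ref{L:AMS}. Choose $n$ with $(n-c-1)\cl r\ge N+c$, and put $S=(Fr^nF)^{-1}$. We show that at least one $s\in S$ works, so that $c_0=|F|^{-2}$ will do.

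By Lemma~\ref{L:Attach}, choose $f'\in F$ such that $z=\ul{r^nf'p^{-1}}$ begins with $r^{n-c-1}$. By Lemma~\ref{L:AMS}, choose $f\in F$ with $\inf(v^{-1}fz)\le\inf(v^{-1}f)+c$. Put $s=(fr^nf')^{-1}$, $x=psv$ and $g=\ul{v^{-1}f}$. Then
\[
 \ul{x^{-1}}=\ul{gz_1}\qquad\text{and}\qquad\inf(gz_1)\le c\;,
\]
where $z_1$ is a twist of $z$. It begins with $r_1^{\,n-c-1}$ for a twist $r_1$ of $r$. By Lemma~\ref{L:Local}, for all large $m$ we have $\inf(gr_1^m)\le c$, and the words $\ul{x^{-1}}$ and $y_m=\ul{gr_1^m}$ have the same first $N$ letters.

If $\cl g'\le j<m$, then $\ul{r_1^mg'}$ begins with $r_1^{m-j}$ by Lemma~\ref{L:Stable}. By Lemma~\ref{L:Local}, $\ul{gr_1^mg'}$ and $y_m$ then agree in their first $(m-j)\cl r-c$ letters. Hence
\[
 \pd(y_m,g')\le\cl g+j\cl r+c\qquad\text{whenever }\cl g'\le j<m\;.
\]
By Lemma~\ref{L:Blocked}, there is $B$ such that $y_m$ is $B$-blocked for all large $m$. Take $m$ so large that $\cl y_m\ge N+B$. We see that from each of the first $N$ letters of $\ul{x^{-1}}$ there is a path in $\Gamma$ to a right-blocking cycle.

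If $x$ were $N$-blocked, one of these $N$ letters would lie on a left-blocking cycle, by reversal. Theorem~\ref{T:Criterion} would then give $\alpha<\beta$, a contradiction.

\emph{Suppose that $M$ is decomposable.} Put $Z=\langle\delta_1,\delta_2\rangle$ and $Z_0=\langle\delta_1^e,\delta_2^e\rangle$. The central subgroup $Z_0$ has infinite index in $G$. Indeed, otherwise the commutator subgroup of $G$ is finite by Schur's theorem, and hence trivial, as Garside groups are torsion-free. Then $M$ is commutative, so it is free abelian on its atoms, and its rank is $2$. We have excluded this case.

Call a letter \emph{mixed} if it divides neither $\delta_1$ nor $\delta_2$. Let $x$ be $N$-blocked, and take $i$ as in Lemma~\ref{L:Dec}(b). If $\delta_{3-i}$ is an atom, the only multiple of $\delta_i$ in $\pSimples$ is $\delta_i$, so $x\in Z\Lang_{\le N}$. If not, Lemma~\ref{L:Dec}(c) shows that one of the last $N$ letters of $\ul x$ is mixed.

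Let $\sigma_i(x)$ be the infimum of the integers $n$ such that $x\pre\delta_i^n\delta_{3-i}^a$ for some $a$. Then $\sigma_i(x)\le\sup x$. Right multiplication by $\delta_i$ raises $\sigma_i$ by $1$ and leaves $\sigma_{3-i}$ unchanged.

Suppose that $x\in\Lang$ and $\sigma_2(x)<m\le\cl x$, where $m\ge1$. Then $x\pre\Delta^{m-1}\delta_1^a$ for some $a\ge0$, so $x\delta_1^{-a}\pre x\wedge\Delta^{m-1}$. The $m$-th letter of $x$ thus divides $\delta_1^a$, and hence $\delta_1$. The same holds with the indices exchanged. Therefore, if $x\in G$ and one of the last $N$ letters of $\ul x$ is mixed, then both $\sigma_i(x)$ lie in $(\sup x-N,\sup x]$. For fixed $x$, at most $2N$ of the elements $x\delta_1^{j}$, $j\in\ZZ$, have this property.

Choose $g_1,\dots,g_n$ in distinct cosets of $Z_0$, and put $S=\{g_i\delta_1^{ej}:1\le i,j\le n\}$. We have $p\,g_i\delta_1^{ej}\,v=(pg_iv)\delta_1^{ej}$. For each $i$, at most $2N$ values of $j$ give a mixed letter among the last $N$. The set $Z\Lang_{\le N}$ is a union of at most $e^2|\Lang_{\le N}|$ cosets of $Z_0$, so it is met for at most that many values of $i$. For large $n$, at most half of the products are $N$-blocked.
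\end{proof}

\subsection{The three measures}

\begin{proof}[Proof of Theorem~\ref{T:Converse}]
Suppose that $\alpha=\beta$ and that the expectation is bounded. Then $\varepsilon(N)\to0$ by Lemma~\ref{L:Tight}. We derive a contradiction in each case.

\medskip\noindent\emph{The measures $\nu_k$.}
Reversal preserves $\nu_k$. So for some $N$ and some $k\ge2N$ there is $x\in\Lang_k$ such that both $x$ and $\bar x$ are $N$-blocked. Then $\Gamma$ has a path from a left-blocking cycle to a right-blocking cycle, contrary to Theorem~\ref{T:Criterion}.

The same argument works if the expectation is bounded only along an infinite set $K$, once we know that the tightness of $\max_a\pd(x,a)$ passes from $K$ to $K+j$ for each $j\in\ZZ$. To see this, take a word in $\Lang_{k+j}$ and delete its first $|\Simples|+|j|$ letters. The deleted part contains a repeated letter, so the rest can be extended on the left to a word in $\Lang_k$. This map has bounded fibres, and the event $\max_a\pd(x,a)\ge n$ depends only on the last $n$ letters. Together with \eqref{E:Growth}, this gives the required tightness. So the expectation tends to infinity.

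\medskip\noindent\emph{The measures $\Word_k$ and $\URB_k$ on $\NN^2$.}
Let $a,b$ be the atoms and $\Delta=a^mb^n$ with $m\le n$. Since $\alpha=\beta$, we have $n\ge2$. Put $\delta_1=a^m$ and $\delta_2=b^n$. If $i-j\ge n(N+2)$, the last $N$ letters of the normal form of $a^ib^j$ divide $\delta_1$. By Lemma~\ref{L:Dec}(b) and (c), this element is not $N$-blocked. For both measures, the probability of this event tends to $\frac12$. So $\varepsilon(N)\ge\frac12$ for all $N$, a contradiction.

From now on $M\not\cong\NN^2$, and $c_0$ and $S=S(N)$ are as in Proposition~\ref{P:Insert}.

\medskip\noindent\emph{The measures $\Word_k$.}
Represent each $s\in S$ by a word of $T_s$ atoms, and let $T>\max_s T_s$. A block of $T$ independent uniform atoms can be generated as follows. With probability $|\Atoms|^{-T}$ the block is \emph{special}: it begins with the word of a uniformly chosen $s\in S$ and continues with independent uniform atoms. Otherwise it is drawn from the complementary distribution.

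Almost surely there is a first special block. Condition on the number $b$ of blocks before it and on their product $p$. For $k\ge(b+1)T$, the product of the first $k$ atoms is $p\,s\,X'_{k-bT-T_s}$, where $s$ is uniform in $S$ and $X'$ is an independent copy of the walk. The shifts of the index do not affect Ces\`aro averages over $k$ in the limit. Proposition~\ref{P:Insert} therefore gives
\[
 \liminf_{K\to\infty}\frac1K\sum_{k\le K}\Word_k\{x: x\text{ is not $N$-blocked}\}\ge c_0\;.
\]
So $\varepsilon(N)\ge c_0$ for all $N$, a contradiction.

\medskip\noindent\emph{The measures $\URB_k$.}
For $0<z<\rho$, let $\mathbf P_z$ be the probability measure on $M$ proportional to $z^{|x|}$. It is a mixture of the $\URB_k$, and by Lemma~\ref{L:Count} the index $k$ tends to infinity in probability as $z\uparrow\rho$. Hence $\cl x\to\infty$ in probability, and
\[
 \limsup_{z\uparrow\rho}\mathbf P_z(x\text{ is not $N$-blocked})\le\varepsilon(N)\;.
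\]

Under $\mathbf P_z$, the factors $x_1,x_2,\dots$ of the normal form, including the factors $\Delta$ and padded with factors $\id$, form a homogeneous Markov chain on $\Simples$. Let $z\uparrow\rho$ along a sequence for which the initial laws and the transition matrices converge. Let $\Simples'$ be the set of states that the limit chain visits with positive probability. For each $u\in\Simples'$, fix a time $j_u$ at which the limit chain is at $u$ with positive probability. Let $\pi>0$ be the least of these probabilities. It does not depend on $N$.

Let $q_z(u)$ be the probability that the product of the factors following an occurrence of $u$ is not $N$-blocked. If this product is $N$-blocked, then so is $x$, and the converse holds when the product has canonical length at least $N$. Conditioning on $x_{j_u}=u$, we get $\limsup q_z(u)\le\varepsilon(N)/\pi$ for $u\in\Simples'$.

Now let $s\in M$. The event $s\pre x$ has probability $z^{|s|}$, which stays bounded away from $0$. It is determined by $x_1,\dots,x_j$ for any fixed $j>\sup s$, and the probability that $x_j\notin\Simples'$ tends to $0$. Conditionally on this event, $x$ has the law of $sv$, where $v$ has law $\mathbf P_z$. By the Markov property at time $j$,
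\[
 \limsup\mathbf P_z(sv\text{ is not $N$-blocked})\le\varepsilon(N)/\pi\;.
\]
We average over $s\in S$ and apply Proposition~\ref{P:Insert} with $p=\id$. This gives $\varepsilon(N)\ge c_0\pi$ for all $N$, a contradiction.
\end{proof}

Theorems~\ref{T:Tails} and~\ref{T:Converse} together prove Theorem~\ref{T:Main}.

\begin{proof}[Proof of Corollary~\ref{C:Main}]
In type $\mathsf A_1$, the penetration distance is $0$. Every other irreducible Artin monoid of spherical type, in particular $B_n^+$ for $n\ge3$, satisfies $\alpha<\beta$ by \cite{GT16}. A reducible one is decomposable, with $\delta$ the Garside element of a direct factor. By Corollary~\ref{C:Dec}, it satisfies $\alpha=\beta$ unless it has type $\mathsf A_1\times\mathsf A_1$, where $\alpha=0<\beta$. The first two claims now follow from Theorem~\ref{T:Main}.

By the proof of \cite[Corollary~3.4]{GT14}, the running time of the algorithm on a word $a_1\cdots a_k$ is $O\big(k+\sum_i\pd(a_1\cdots a_{i-1},a_i)\big)$. For a uniformly random word, each term of the sum has bounded expectation.
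\end{proof}

\end{document}
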